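\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\mathrm d}
\newcommand{\ee}{\mathrm e}

\title{Band functions of a magnetic Neumann strip\\ and the critical thickness of a superconducting film}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We classify the critical points of all band functions of the Neumann Laplacian with a homogeneous magnetic field in a strip of arbitrary width. Each band has exactly one critical width. Up to this width the band has a single minimum, and beyond it exactly two, both non-degenerate. It follows that in the Ginzburg--Landau model of a film, asymmetric solutions bifurcate from the normal state precisely above one critical thickness, and then at exactly one value of the field. This confirms the numerical picture going back to Saint-James and de~Gennes, which had been proved for sufficiently thin and sufficiently thick films.
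\end{abstract}

\section{Introduction}

The way a film becomes superconducting in a decreasing parallel magnetic field depends on its thickness. Saint-James and de~Gennes \cite{SG} found numerically in 1963 that the order parameter is centred in a thin film, whereas in a thick one it appears near one of the faces. Behind this effect lies the Neumann magnetic Laplacian in a strip. If we scale the field to one and fix the momentum $\xi$ along the strip, this operator becomes
\begin{equation}\label{fiber}
H_a[\xi]=-\partial_x^2+(x+\xi)^2\quad\text{in }L^2(-a,a),\qquad u'(\pm a)=0 .
\end{equation}
Its eigenvalues $\mu_1(\xi,a)<\mu_2(\xi,a)<\dots$ are the band functions. Superconducting solutions can branch off the normal state only at critical points of $\mu_1(\cdot,a)$, and nonzero critical points correspond to asymmetric solutions \cite{Bo,BH}.

The expected picture is that a single pair of such points is born at a single critical width. It is supported by the computations of Aftalion and Troy \cite{AT} and by the formal asymptotics of Aftalion and Chapman \cite{AC}. The rigorous results concern the two limiting regimes. Bolley and Helffer \cite{BH} proved that a sufficiently thick film has exactly one pair of asymmetric bifurcation points. Existence was obtained independently by Hastings and Troy \cite{HT}. Dancer and Hastings \cite{DH} simplified the uniqueness proof, and showed that only one curve of solutions leaves the symmetric bifurcation point if the film is thin enough or thick enough. For intermediate widths, to our knowledge, neither further critical points nor repeated transitions have been excluded.

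We settle this question for every width, and for every band.

\begin{theorem}\label{main}
For each $n\ge1$ there is a number $a_n\in(0,\infty)$ with the following properties.
\begin{enumerate}[(i)]
\item If $a\le a_n$, then $\partial_\xi\mu_n(\xi,a)>0$ for all $\xi>0$. The minimum at $\xi=0$ is non-degenerate for $a<a_n$ and exactly of fourth order for $a=a_n$.
\item If $a>a_n$, then $\mu_n(\cdot,a)$ has exactly three critical points: a non-degenerate local maximum at $0$ and non-degenerate global minima at $\pm\xi_n(a)$, where $0<\xi_n(a)<a$.
\item The function $\xi_n$ is real analytic on $(a_n,\infty)$, and $\xi_n(a)/\sqrt{a-a_n}$ has a finite positive limit as $a\downarrow a_n$. The minimal value $\mu_n(\xi_n(a),a)$ is strictly increasing in $a$.
\end{enumerate}
\end{theorem}

The theorem is proved in Secs.~\ref{s:crit} and \ref{s:walls}, without numerical input. Its consequence for the Ginzburg--Landau system is Theorem~\ref{GLthm}.

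Some related models are well understood. In a Dirichlet strip all bands increase for $\xi>0$ whatever the width \cite{GS}. In a Neumann half-plane each band has one critical point, as shown by Dauge and Helffer \cite{DaH}; see \cite{AK} for the lowest band of a magnetic step. The argument for the half-plane shows that every critical point is a non-degenerate minimum. We follow this plan, but in a wide strip the assertion is false at $\xi=0$, so the proof must exploit the fact that the two walls lie at \emph{different} distances from the centre of the oscillator. We show that at a critical point these distances are two points where a certain one-humped function takes the same value, and that the hump is steeper on its inner side at every height. The tools are the amplitude equation of Milne and Pinney \cite{Mi,Pi} and the choice of a monotone amplitude, in the spirit of Hartman \cite{Ha}.

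\section{Preliminaries}

\subsection{The fiber operators}

The eigenvalues of \eqref{fiber} are positive, simple and even in $\xi$. They are real analytic in $(\xi,a)$, as one sees by scaling to a fixed interval \cite{Ka}. For a real normalized eigenfunction $u$, the Feynman--Hellmann formula gives
\begin{equation}\label{FH}
\partial_\xi\mu_n=2\int_{-a}^a(x+\xi)u^2\,\dd x>0\qquad\text{if }\xi\ge a .
\end{equation}
Thus only $0\le\xi<a$ needs to be studied. We put $s=x+\xi$ and $s_\pm=a\pm\xi>0$. The eigenvalue equation becomes
\begin{equation}\label{ode}
u''=Du,\qquad D(s):=s^2-\mu,
\end{equation}
with Neumann conditions at $-s_-$ and $s_+$.

\subsection{A phase function}

Let $\mu>0$, and let $\varphi$ and $\psi$ be the even and odd solutions of \eqref{ode} with $\varphi(0)=\psi'(0)=1$. Then $\varphi\psi'-\varphi'\psi=1$. For a parameter $c>0$, to be chosen later, we set
\[
M=\varphi^2+c\psi^2,\qquad N=\varphi'^2+c\psi'^2,\qquad T=\frac{M'}{2N},\qquad p=\frac{\sqrt c\,D}{N}.
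\]
The functions $M$ and $N$ are even and positive, and
\begin{equation}\label{MN}
N'=DM',\qquad M''=2N+2DM,\qquad MN-\tfrac14M'^2=c .
\end{equation}
Define the smooth odd function $\vartheta$ by $(\sqrt c\,\psi',-\varphi')=\sqrt N(\cos\vartheta,\sin\vartheta)$ and $\vartheta(0)=0$. Let $u_s=\psi'(s)\varphi-\varphi'(s)\psi$ be the solution of \eqref{ode} with $u_s(s)=1$ and $u_s'(s)=0$. For fixed $c$ we have
\begin{equation}\label{theta}
\partial_s\vartheta=-p,\qquad \partial_\mu\vartheta=\frac{\sqrt c}{N(s)}\int_0^su_s(t)^2\,\dd t .
\end{equation}
The first formula is a direct differentiation. For the second, put $w=\psi'(s)\partial_\mu\varphi-\varphi'(s)\partial_\mu\psi$, so that $\partial_\mu\vartheta=-\sqrt c\,w'(s)/N(s)$. Since $w(0)=w'(0)=0$ and $(u_sw'-u_s'w)'=-u_s^2$, we get $w'(s)=-\int_0^su_s^2$.

\begin{lemma}\label{deriv}
Let $0\le\xi<a$, and form $p$ with $\mu=\mu_n(\xi,a)$ and any $c>0$. Then $K:=\partial_\mu\vartheta(s_+)+\partial_\mu\vartheta(s_-)$ is positive and
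\[
K\,\partial_\xi\mu_n=p(s_+)-p(s_-),\qquad K\,\partial_a\mu_n=p(s_+)+p(s_-).
\]
If $\partial_\xi\mu_n=0$, then $K\,\partial_\xi^2\mu_n=p'(s_+)+p'(s_-)$. If $\xi=0$ and $p'(a)=0$, then $K\,\partial_\xi^4\mu_n=2p'''(a)$.
\end{lemma}

\begin{proof}
Positivity of $K$ follows from \eqref{theta}. A number $\mu$ is an eigenvalue exactly when the vectors $(\varphi',\psi')$ at $-s_-$ and $s_+$ are parallel, that is, when
\[
\vartheta(a+\xi;\mu)+\vartheta(a-\xi;\mu)\in\pi\mathbb Z .
\]
By continuity the left side is constant along $\mu=\mu_n(\xi,a)$. We differentiate this identity with $c$ fixed. In the last case the first three $\xi$-derivatives of $\mu_n$ vanish, so no mixed terms occur.
\end{proof}

Different values of $c$ may thus be used at different points. The sign of $p$ is always that of $D$.

\subsection{The amplitude}

If $u$ solves \eqref{ode}, then away from $s=\pm\sqrt\mu$ the function $w=u'/\sqrt{|D|}$ solves $w''=Qw$, where
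\begin{equation}\label{Q}
Q=D+\frac{3D'^2}{4D^2}-\frac{D''}{2D}=D+\frac2D+\frac{3\mu}{D^2}.
\end{equation}
The solutions obtained from $\varphi$ and $\sqrt c\,\psi$ have Wronskian $\pm\sqrt c$. Their amplitude $g:=\sqrt{N/|D|}$ therefore satisfies
\begin{equation}\label{amp}
g''=Qg+\frac c{g^3},\qquad |p|=\frac{\sqrt c}{g^2}.
\end{equation}
We shall use the following observation twice.

\begin{lemma}\label{forced}
Let $Y''+kY=q$ on $[0,b]$, where $k,q\in C^1$, $Y(0)=Y'(0)=q(0)=0$ and $q'(0)>0$. Suppose that $k'\le0$ and $q'>0$ wherever $Y>0$. Then $Y>0$ on $(0,b]$.
\end{lemma}

\begin{proof}
We have $Y''(0)=0$ and $Y'''(0)>0$, so $Y$ is initially positive. Suppose $s_*$ is its first positive zero. Multiplying the equation by $2Y'$ and integrating by parts gives
\[
Y'(s_*)^2=\int_0^{s_*}(k'Y^2-2q'Y)\,\dd s<0,
\]
which is impossible.
\end{proof}

\section{Critical points of the band functions}\label{s:crit}

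Fix $n$ and write $\sigma(a)=\partial_\xi^2\mu_n(0,a)$. Theorem~\ref{main} follows from three facts:
\begin{enumerate}[(a)]
\item at every critical point $\xi>0$ of $\mu_n(\cdot,a)$ one has $\partial_\xi^2\mu_n>0$ and $\partial_a\mu_n>0$;
\item $\sigma$ has exactly one zero $a_n$ in $(0,\infty)$, and $\sigma'(a_n)<0$;
\item $\partial_\xi^4\mu_n(0,a_n)>0$.
\end{enumerate}
Indeed, by (a) the function $\partial_\xi\mu_n$ passes from negative to positive values at each of its positive zeros, so it has at most one. If $a\le a_n$, it is positive for small $\xi>0$ by (b) and (c), and hence has no positive zero. If $a>a_n$, it is negative for small $\xi>0$, and by \eqref{FH} it has a zero $\xi_n(a)<a$. This gives (i) and (ii).

By (a) and the implicit function theorem, $\xi_n$ is analytic and the minimal value increases. Finally, near $(0,a_n)$ the quotient $\xi^{-1}\partial_\xi\mu_n$ is an analytic function of $(\xi^2,a)$ with linear part
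\[
\sigma'(a_n)(a-a_n)+\tfrac16\,\partial_\xi^4\mu_n(0,a_n)\,\xi^2 .
\]
Solving for $\xi^2$ completes the proof of (iii). It remains to establish (a)--(c).

\section{Positions of the walls}\label{s:walls}

At a critical point, $p(s_-)=p(s_+)$. Hence either both $s_\pm$ lie in the classically allowed region $(0,\sqrt\mu\,]$, or both lie in the forbidden region $(\sqrt\mu,\infty)$. We treat these cases separately and then turn to $\xi=0$.

\subsection{Walls in the allowed region}

\begin{proposition}\label{inner}
For every $\mu>0$ there is a $c>0$ such that $p'>0$ on $(0,\sqrt\mu\,]$.
\end{proposition}

\begin{proof}
At $s=\sqrt\mu$ we have $p'=2\sqrt c\,s/N>0$. On $[0,\sqrt\mu)$ we have $p=-\sqrt c/g^2$, so it suffices to prove $g'>0$ for $0<s<\sqrt\mu$. Note that $g'(0)=0$ and $g(0)^2=c/\mu$. The power series of
\[
Q=s^2-\mu+\frac{2s^2+\mu}{(\mu-s^2)^2}
\]
shows that $Q'\ge0$ and $Q''>0$ on $[0,\sqrt\mu)$, with $Q(0)=\mu^{-1}-\mu$.

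If $\mu\le1$, then $Q\ge0$, so $g''>0$ for any $c$. If $\mu>1$, we take $c=\mu^3/(\mu^2-1)$, which makes $g''(0)=0$. By \eqref{amp}, $Y=g'$ solves
\[
Y''+(3cg^{-4}-Q)Y=Q'g,
\]
and Lemma~\ref{forced} applies on $[0,b]$ for every $b<\sqrt\mu$.
\end{proof}

Together with Lemma~\ref{deriv}, this excludes critical points $\xi>0$ with $s_\pm\le\sqrt\mu$. It also gives
\begin{equation}\label{sigmapos}
\sigma(a)>0\qquad\text{whenever }a^2\le\mu_n(0,a).
\end{equation}

\subsection{Walls in the forbidden region}

Throughout this subsection $c=\mu$. Let $R$ be the positive root of
\begin{equation}\label{R}
R^3=2R+6\mu .
\end{equation}
It is unique and satisfies $R^2>2$. For $s>\sqrt\mu$ we put
\[
z:=\frac{g'}g=DT-\frac sD,\qquad\text{so that}\qquad p'=-2pz .
\]

\begin{lemma}\label{Tbound}
For $s\ge\sqrt\mu$ one has $T>T_0:=D/\sqrt{D^3+R^3}$.
\end{lemma}

\begin{proof}
By \eqref{MN}, $Y=M'$ solves $Y''+4(\mu-s^2)Y=4sM$, with $Y(0)=0$ and $Y'(0)=2(c-\mu)=0$. Lemma~\ref{forced} gives $T>0=T_0$ at $s=\sqrt\mu$. For $s\ge\sqrt\mu$, \eqref{MN} also yields
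\[
T'=1-DT^2+\frac{cD}{N^2}\ge1-DT^2 .
\]
To rule out a first point of contact of $T$ and $T_0$, it is enough to show that
\[
T_0'=\frac{2s\,(R^3-D^3/2)}{(D^3+R^3)^{3/2}}<\frac{R^3}{D^3+R^3}=1-DT_0^2 .
\]
Put $\delta=D/R$. The inequality is clear if $\delta^3\ge2$. Otherwise it is equivalent to
\[
4(D+\mu)(1-\delta^3/2)^2<D^3+R^3 .
\]
The left side is at most $4\mu+R(4\delta-2\delta^4)$. By \eqref{R}, the right side is at least $6\mu+R(2\delta^3+2)$. So we only need $2\delta\le1+\delta^3+\delta^4$. This is obvious for $\delta\ge1$. For $\delta\le1$, the inequality of arithmetic and geometric means gives
\[
1+\delta^3+\delta^4\ge\tfrac13+\tfrac13+\tfrac13+2\delta^4\ge4(2/27)^{1/4}\delta\ge2\delta .\qedhere
\]
\end{proof}

For $\sqrt\mu<s_-\le s_+$ write $D_\pm=D(s_\pm)$. By \eqref{Q},
\begin{equation}\label{W}
Q(s_-)-Q(s_+)=(D_+-D_-)(W-1),\qquad W:=\frac2{D_-D_+}+\frac{3\mu(D_-+D_+)}{(D_-D_+)^2}.
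\end{equation}

\begin{lemma}\label{twopoint}
If $W\le1$, then $z(s_-)+z(s_+)>0$.
\end{lemma}

\begin{proof}
Let $P=D_-D_+$ and $\delta_\pm=D_\pm/R$. Since $1\ge W\ge2P^{-1}+6\mu P^{-3/2}$, equation \eqref{R} implies $P\ge R^2$, that is, $\delta_-\delta_+\ge1$. Moreover,
\[
\frac{s_\mp^2}{D_\mp^2D_\pm}=\frac1P+\frac{\mu D_\pm}{P^2}\le\frac W2\le\frac12,
\]
so $s_\mp/D_\mp\le\sqrt{D_\pm/2}$. With Lemma~\ref{Tbound} we obtain
\[
z(s_-)+z(s_+)>\sqrt R\,\big(\chi(\delta_-)+\chi(\delta_+)\big),\qquad
\chi(\delta):=\sqrt\delta\left(\frac1{\sqrt{1+\delta^{-3}}}-\frac1{\sqrt2}\right).
\]
The function $\chi$ is non-negative and increasing on $[1,\infty)$, which settles the case $\delta_-\ge1$. Otherwise write $\delta_-=\ee^{-2\tau}$ with $\tau>0$. Then $\delta_+\ge\ee^{2\tau}$, and
\[
\chi(\delta_-)+\chi(\delta_+)\ge\chi(\ee^{-2\tau})+\chi(\ee^{2\tau})
=\sqrt2\left(\frac{\cosh(5\tau/2)}{\sqrt{\cosh3\tau}}-\cosh\tau\right).
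\]
The last expression is non-negative, because
\begin{align*}
4\cosh^2(5\tau/2)-4\cosh^2\tau\cosh3\tau&=2+\cosh5\tau-2\cosh3\tau-\cosh\tau\\
&=\sum_{j\ge1}(25^j-2\cdot9^j-1)\frac{\tau^{2j}}{(2j)!}\ge0 .\qedhere
\end{align*}
\end{proof}

We can now compare the two slopes of $p$.

\begin{proposition}\label{outer}
On $(\sqrt\mu,\infty)$ the derivative $p'$ has exactly one zero $s_0$, where it changes sign from positive to negative. One has $D(s_0)<R$ and $p'''(s_0)>0$. Moreover,
\[
\sqrt\mu<s_-<s_+,\quad p(s_-)=p(s_+)\qquad\Longrightarrow\qquad p'(s_-)+p'(s_+)>0 .
\]
\end{proposition}

\begin{proof}
Here $Q>0$, so $g$ is strictly convex by \eqref{amp}. It tends to infinity as $s\downarrow\sqrt\mu$. Lemma~\ref{twopoint} with $s_-=s_+=s$ shows that $g'(s)>0$ whenever $D(s)\ge R$. Hence $g$ has a unique critical point $s_0$, which is a minimum with $D(s_0)<R$, and $g\to\infty$ at infinity. Differentiating \eqref{amp} at $s_0$, we find
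\[
p'''=-2pQ'=4sp\,\frac{2D+6\mu-D^3}{D^3}>0 .
\]

For $G>G_0:=g(s_0)^2$, let $s_-(G)<s_0<s_+(G)$ be the two solutions of $g^2=G$, and put
\[
\Delta(G)=g'(s_-)^2-g'(s_+)^2 .
\]
By \eqref{amp} we have $(g'^2+cg^{-2})'=Q\,(g^2)'$. Therefore
\[
\Delta'(G)=Q(s_-)-Q(s_+)=(D_+-D_-)(W-1).
\]
As $G\downarrow G_0$, we have $\Delta\to0$, while $W$ tends to a limit larger than one because $D(s_0)<R$. Thus $\Delta$ is initially positive.

Suppose that $\Delta$ has a first zero $G>G_0$. There $\Delta'\le0$, so $W\le1$. But $\Delta=0$ also means $z(s_-)+z(s_+)=0$, contrary to Lemma~\ref{twopoint}. Hence $\Delta>0$ for all $G>G_0$. This says that $z(s_-)+z(s_+)<0$, and the claim follows from $p'=-2pz$.
\end{proof}

At a critical point $\xi>0$, both walls lie in the forbidden region by Proposition~\ref{inner}, so $p(s_-)=p(s_+)>0$. Proposition~\ref{outer} and Lemma~\ref{deriv} now prove (a).

\subsection{Symmetrically placed walls}

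Let $\xi=0$ and $\mu=\mu(a)=\mu_n(0,a)$. The eigenfunction $u=u_a$ is a multiple of $\varphi$ or of $\psi$, according to the parity of $n$. Denote the other of these two solutions by $v$. In this subsection $D$ and $T$ without an argument are evaluated at $s=a$. We have $v'(a)\ne0$ and $T=v(a)/v'(a)$ for any $c$. Put $I=\int_0^au^2\,\dd s$. Since $p'(a)=2\sqrt c\,(a-D^2T)/N(a)$, Lemma~\ref{deriv} and \eqref{theta} give
\begin{equation}\label{sym}
\mu'(a)=\frac DI,\qquad \sigma(a)=\frac{2J(a)}I,\qquad J(a):=a-D^2T .
\end{equation}
The first identity is a case of the Dauge--Helffer formula \cite{DaH}.

We first check that $\sigma$ changes sign. Let $a$ be small. If $n\ge2$, then $\mu\ge(\pi/2a)^2>a^2$, and \eqref{sigmapos} applies. If $n=1$, a constant trial function gives $\mu\le a^2/3$. Then $0<D<a^2$ and $T=\psi(a)/\psi'(a)=a(1+o(1))$, so again $\sigma>0$. As $a\to\infty$, the eigenvalue $\mu$ stays below the $n$th Dirichlet eigenvalue of the oscillator on $(-1,1)$. Eventually $D>R$, and Proposition~\ref{outer} gives $\sigma<0$.

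Now let $a$ be any zero of $\sigma$. By \eqref{sigmapos} and Proposition~\ref{outer}, we have $a=s_0$ and
\begin{equation}\label{Dbound}
0<D<R .
\end{equation}
In particular $p'''(a)>0$, which proves (c). For (b) we need the following estimate.

\begin{lemma}\label{mass}
If \eqref{Dbound} holds, then $I\ge 2aD/(2a^2+\mu)$.
\end{lemma}

\begin{proof}
Put $m=\sqrt\mu$ and $\varepsilon=a-m$, so that $D=\varepsilon(a+m)$. By \eqref{Dbound} and \eqref{R},
\[
\varepsilon^3(a+m)^3<2\varepsilon(a+m)+6m^2\le2(a+m)^2,
\]
whence $m\varepsilon^3<1$.

Since $u(a)=1$ and $u'(a)=0$, equation \eqref{ode} gives $u\ge1$ and $u'\le0$ on $[m,a]$. Let $L=\min\{\varepsilon,m\}$ and $k=\sqrt{2mL}$. Then $kL<\sqrt2<\pi/2$, and $0\le\mu-s^2\le k^2$ on $[m-L,m]$. By Sturm comparison,
\begin{equation}\label{cos}
u(m-t)\ge\cos kt>0\qquad\text{for }0\le t\le L .
\end{equation}
If $\varepsilon\le m$, it follows that
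\[
I\ge\varepsilon+\int_0^\varepsilon\cos^2kt\,\dd t\ge\frac32\,\varepsilon\ge\frac{2a(a+m)}{2a^2+m^2}\,\varepsilon,
\]
where the last step amounts to $2(a-m)^2+m^2\ge0$. This is the required bound.

If $\varepsilon>m$, then \eqref{cos} shows that $u>0$ on $[0,a]$, so $u$ is even. Now $u'(0)=u'(a)=0$, and $u''$ changes sign once, from negative to positive. Hence $u'\le0$ and $u\ge1$ on $[0,a]$. This gives $I\ge a$, which suffices because $D<a^2$.
\end{proof}

As a function of $(s,\mu)$, the ratio $v/v'$ satisfies
\[
\partial_s\frac v{v'}=1-(s^2-\mu)\frac{v^2}{v'^2},\qquad \partial_\mu\frac v{v'}=\frac1{v'^2}\int_0^sv^2\,\dd t>0 .
\]
At our zero of $\sigma$ we have $T=a/D^2$ and $\mu'=D/I>0$. Consequently,
\[
J'(a)<1-2DT(2a-\mu')-D^2(1-DT^2)=\frac{2a}I-\frac{2a^2+\mu}D-D^2<0
\]
by Lemma~\ref{mass}. Thus $\sigma'<0$ at every zero of $\sigma$, so there is only one zero. This proves (b) and completes the proof of Theorem~\ref{main}.

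\begin{remark}\label{value}
By \eqref{sym}, $a_n$ is the only solution of $(a^2-\mu)^2v(a)=a\,v'(a)$ with $\mu=\mu_n(0,a)$. A numerical evaluation of the power series of $\varphi$ and $\psi$ gives $a_1\approx1.27$ and $\mu_1(0,a_1)\approx0.51$. These values are not used in any proof.
\end{remark}

\section{An application to the Ginzburg--Landau model}

A film of thickness $2d$ with Ginzburg--Landau parameter $\kappa>0$, placed in a parallel field $h>0$, is described by
\begin{equation}\label{GL}
f''=\kappa^2f(f^2+A^2-1),\qquad A''=f^2A,\qquad f'(\pm d)=0,\qquad A'(\pm d)=h .
\end{equation}
A solution is called \emph{positive} if $f>0$, and \emph{symmetric} if $f$ is even and $A$ is odd. The normal states are $f=0$, $A=h(x+x_0)$ with $x_0\in\R$. We call $(h,x_0)$ a \emph{bifurcation point} if this normal state is a $C^1$ limit of positive solutions, whose fields then tend to $h$. Set
\[
\ell_*:=a_1\sqrt{\mu_1(0,a_1)} .
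\]
By Remark~\ref{value}, $2\ell_*\approx1.8$, which is the familiar critical thickness in units of the coherence length.

\begin{theorem}\label{GLthm}
If $\kappa d\le\ell_*$, there is exactly one bifurcation point, $(h_{\rm s},0)$. If $\kappa d>\ell_*$, there are exactly three, $(h_{\rm s},0)$ and $(h_{\rm as},\pm x_{\rm as})$, where $h_{\rm as}>h_{\rm s}$ and $0<x_{\rm as}<d$. For $\kappa d\ne\ell_*$, the positive solutions near each bifurcation point form a single analytic curve.
\end{theorem}

\begin{proof}
Let positive solutions $(f_j,A_j)$ tend to a normal state. By \eqref{GL}, $\int f_j^2A_j\,\dd x=0$. A subsequence of $f_j/\|f_j\|_\infty$ converges in $C^2$ to a function $w\ge0$, $w\not\equiv0$, with
\[
-w''+\kappa^2h^2(x+x_0)^2w=\kappa^2w,\qquad w'(\pm d)=0,\qquad\int_{-d}^d(x+x_0)w^2\,\dd x=0 .
\]
Being non-negative, $w$ is a ground state. In the variables $a=d\sqrt{\kappa h}$ and $\xi=x_0\sqrt{\kappa h}$, these conditions read
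\begin{equation}\label{bif}
a^2\mu_1(\xi,a)=\kappa^2d^2,\qquad\partial_\xi\mu_1(\xi,a)=0 .
\end{equation}
By Theorem~\ref{main}, either $\xi=0$, or $a>a_1$ and $\xi=\pm\xi_1(a)$.

Since $\mu_1(0,a)\le a^2/3$, formula \eqref{sym} gives $\partial_a\mu_1(0,a)>0$. Hence $\Lambda_{\rm s}(a)=a^2\mu_1(0,a)$ increases strictly from $0$ to $\infty$. By Theorem~\ref{main}, $\Lambda_{\rm as}(a)=a^2\mu_1(\xi_1(a),a)$ increases strictly from $\ell_*^2$ to $\infty$ on $(a_1,\infty)$, and $\Lambda_{\rm as}<\Lambda_{\rm s}$ there. The solutions of \eqref{bif} are therefore exactly the points listed.

It remains to construct the curves. Write $f=\eta w$ with $\eta=f(-d)$, and solve
\begin{gather*}
w''=\kappa^2w(\eta^2w^2+A^2-1),\qquad A''=\eta^2w^2A,\\
w(-d)=1,\quad w'(-d)=0,\quad A(-d)=h(x_0-d),\quad A'(-d)=h .
\end{gather*}
For small $\eta>0$, the boundary conditions at $d$ are equivalent to
\[
\Phi_1:=w'(d)=0,\qquad\Phi_2:=\int_{-d}^dw^2A\,\dd x=0 .
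\]
Both functions are analytic in $(a,\xi,\eta^2)$. Consider them at $\eta=0$, near a solution of \eqref{bif}. The eigenvalues of a regular Sturm--Liouville problem are simple zeros of its shooting function. Thus $\Phi_1$ is a nonvanishing multiple of $a^2\mu_1-\kappa^2d^2$, and at our point $\partial_\xi\Phi_1=0$ and $\partial_a\Phi_1\ne0$. In particular, the curve $\Phi_1=0$ is tangent there to the $\xi$-direction. Along this curve $\Phi_2$ is a positive multiple of $\partial_\xi\mu_1$, so $\partial_\xi\Phi_2$ is a positive multiple of $\partial_\xi^2\mu_1$ at our point.

For $\kappa d\ne\ell_*$ this derivative is nonzero by Theorem~\ref{main}. The implicit function theorem then yields a unique curve parametrized by $\eta^2$, and $w>0$ on it by continuity. For $\kappa d=\ell_*$ we shoot from $x=0$ instead, with $w(0)=1$ and $w'(0)=A(0)=0$. Since $\Lambda_{\rm s}'>0$, the single equation $w'(d)=0$ can be solved for $A'(0)$. This gives symmetric solutions with $h=A'(d)$, so $(h_{\rm s},0)$ is again a bifurcation point.
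\end{proof}

Hastings and Troy \cite{HT} showed that the energy
\[
\mathcal G=\int_{-d}^d\Big(\kappa^{-2}f'^2+(A^2-1)f^2+\tfrac12f^4+(A'-h)^2\Big)\dd x
\]
can have asymmetric minimizers in thick films. For large $\kappa$ this happens at every thickness above the critical one.

\begin{corollary}
Let $\kappa d>\ell_*$ and $h_{\rm s}\cosh d\le h<h_{\rm as}$. Then every minimizer of $\mathcal G$ has $f\not\equiv0$ and is not symmetric. For each fixed value of $\kappa d>\ell_*$, this interval of fields is nonempty when $\kappa$ is large enough.
\end{corollary}

\begin{proof}
For $a=d\sqrt{\kappa h}$ we have $a>a_1$ and $\Lambda_{\rm as}(a)<\kappa^2d^2$. A small multiple of the corresponding ground state, together with the corresponding linear $A$, has negative energy. Hence a minimizer is, up to the sign of $f$, a positive solution of \eqref{GL}.

Suppose it is symmetric. The maximum principle gives $f\le1$. The equation for $A$ then implies $0<h\le A'(0)\cosh d$ and $|A(x)|\ge A'(0)|x|$. Multiplying the equation for $f$ by $f$ and integrating, we get
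\[
\kappa^2\int f^2\,\dd x>\int\Big(f'^2+\frac{\kappa^2h^2x^2}{\cosh^2d}\,f^2\Big)\dd x .
\]
Thus $\Lambda_{\rm s}\big(d\sqrt{\kappa h/\cosh d}\,\big)<\kappa^2d^2$, that is, $h<h_{\rm s}\cosh d$, a contradiction. Finally, the ratio $h_{\rm as}/h_{\rm s}>1$ depends only on $\kappa d$, while $\cosh d\to1$ as $\kappa\to\infty$ with $\kappa d$ fixed.
\end{proof}

Theorem~\ref{GLthm} concerns the onset of superconductivity. It does not count the solutions of large amplitude, which are the subject of further conjectures in \cite{AT}.

\begin{thebibliography}{99}
\bibitem{AC} A.~Aftalion, S.J.~Chapman: Asymptotic analysis of a secondary bifurcation of the one-dimensional Ginzburg--Landau equations of superconductivity, \emph{SIAM J. Appl. Math.} \textbf{60} (2000), 1157--1176.
\bibitem{AT} A.~Aftalion, W.C.~Troy: On the solutions of the one-dimensional Ginzburg--Landau equations for superconductivity, \emph{Physica D} \textbf{132} (1999), 214--232; arXiv:cond-mat/9902261.
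\bibitem{AK} W.~Assaad, A.~Kachmar: Lowest energy band function for magnetic steps, \emph{J. Spectr. Theory} \textbf{12} (2022), 813--833.
\bibitem{Bo} C.~Bolley: Mod\'elisation du champ de retard \`a la condensation d'un supraconducteur par un probl\`eme de bifurcation, \emph{RAIRO Mod\'el. Math. Anal. Num\'er.} \textbf{26} (1992), 235--287.
\bibitem{BH} C.~Bolley, B.~Helffer: An application of semi-classical analysis to the asymptotic study of the supercooling field of a superconducting material, \emph{Ann. Inst. H. Poincar\'e Phys. Th\'eor.} \textbf{58} (1993), 189--233.
\bibitem{DH} E.N.~Dancer, S.P.~Hastings: On the global bifurcation diagram for the one-dimensional Ginzburg--Landau model of superconductivity, \emph{European J. Appl. Math.} \textbf{11} (2000), 271--291; arXiv:cond-mat/9903257.
\bibitem{DaH} M.~Dauge, B.~Helffer: Eigenvalues variation I. Neumann problem for Sturm--Liouville operators, \emph{J. Differential Equations} \textbf{104} (1993), 243--262.
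\bibitem{GS} V.~Geiler, M.~Senatorov: Structure of the spectrum of the Schr\"odinger operator with magnetic field in a strip and infinite-gap potentials, \emph{Sb. Math.} \textbf{188} (1997), 657--669.
\bibitem{Ha} P.~Hartman: On differential equations and the function $J_\mu^2+Y_\mu^2$, \emph{Amer. J. Math.} \textbf{83} (1961), 154--188.
\bibitem{HT} S.P.~Hastings, W.C.~Troy: There are asymmetric minimizers for the one-dimensional Ginzburg--Landau model of superconductivity, \emph{SIAM J. Math. Anal.} \textbf{30} (1999), 1--18; arXiv:cond-mat/9903253.
\bibitem{Ka} T.~Kato: \emph{Perturbation Theory for Linear Operators}, Springer, Berlin 1995.
\bibitem{Mi} W.E.~Milne: The numerical determination of characteristic numbers, \emph{Phys. Rev.} \textbf{35} (1930), 863--867.
\bibitem{Pi} E.~Pinney: The nonlinear differential equation $y''+p(x)y+cy^{-3}=0$, \emph{Proc. Amer. Math. Soc.} \textbf{1} (1950), 681.
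\bibitem{SG} D.~Saint-James, P.G.~de~Gennes: Onset of superconductivity in decreasing fields, \emph{Phys. Lett.} \textbf{7} (1963), 306--308.
\end{thebibliography}

\end{document}
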